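# Jurek's random integral theorem from one Gaussian average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurek's theorem concerns the convergence and the law of $\int_0^\infty t\,dY(\Lambda(t))$, where $Y$ is a Lévy process in a Hilbert space. We give a short proof that uses neither a limit theorem for infinitely divisible laws nor the Lévy–Itô decomposition. Necessity and sufficiency both follow from one $L^2$ estimate for the Lévy exponent at a Gaussian point. The printed theorem needs a correction: its conditions are sufficient, but the two drift conditions are not necessary. We give a counterexample, prove the exact criterion in full generality, and identify a sense in which the printed conditions are necessary and sufficient.

## 1. Statement

Let $H\neq\{0\}$ be a real separable Hilbert space with closed unit ball $B$. A *triplet* $[a,R,M]$ consists of a vector $a\in H$, a positive self-adjoint trace-class operator $R$, and a Lévy measure $M$. The last is a Borel measure on $H\setminus\{0\}$ that integrates $1\wedge\|x\|^2$. Put

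$$V(R,M)=\operatorname{tr}R+\int(1\wedge\|x\|^2)\,M(dx).$$

We write $X\sim[a,R,M]$ if the characteristic function of $X$ is $\varphi_X=e^{\psi}$, where

$$\psi(y)=i\langle y,a\rangle-q(y),\qquad q(y)=\tfrac12\langle Ry,y\rangle+\int h(y,x)\,M(dx),$$

$$h(y,x)=1-e^{i\langle y,x\rangle}+i\langle y,x\rangle 1_B(x).$$

Let $Y$ be a càdlàg Lévy process with $Y(1)\sim[a,R,M]$, so that $\varphi_{Y(s)}=e^{s\psi}$. Let $\lambda$ be a Borel measure on $(0,\infty)$ with $\Lambda(t):=\lambda((t,\infty))<\infty$ for all $t>0$.

By an *interval* we mean a set $J=(\alpha,\beta]$ with $0<\alpha<\beta<\infty$. Limits in $J$ are taken as $\alpha\downarrow0$ and $\beta\uparrow\infty$ independently. The integral $I_J=\int_J t\,dY(\Lambda(t))$ is the pathwise limit of the sums

$$\sum_j t_j\,\big[Y(\Lambda(t_{j-1}))-Y(\Lambda(t_j))\big] \tag{1}$$

over partitions $\alpha=t_0<\dots<t_m=\beta$ with mesh tending to zero. The orientation is the one fixed by formula (16) of [3]. The opposite orientation only replaces $I_J$ by $-I_J$.

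Define

$$R^{(\lambda)}=\Big(\int t^2\,\lambda(dt)\Big)R,\qquad M^{(\lambda)}(F)=\iint 1_F(tx)\,M(dx)\,\lambda(dt),$$

$$b(t)=ta+\int tx\,[1_B(tx)-1_B(x)]\,M(dx),$$

with the convention $\infty\cdot0=0$. Theorem 1 of Jurek [3] asserts that $I_J$ converges in distribution if and only if the following hold:

- **(J1)** $\int t\,\lambda(dt)<\infty$ if $a\ne0$.
- **(J2)** $\int t^2\,\lambda(dt)<\infty$ if $R\ne0$.
- **(J3)** $\iint t\|x\|\,|1_B(tx)-1_B(x)|\,M(dx)\,\lambda(dt)<\infty$.
- **(J4)** $M^{(\lambda)}$ is a Lévy measure.

In [3], (J3) is written as a sum over the two regions $1/t<\|x\|\le1$ and $1<\|x\|\le1/t$. The theorem also asserts that the limit has triplet $[a^{(\lambda)},R^{(\lambda)},M^{(\lambda)}]$, where

$$a^{(\lambda)}=\Big(\int t\,\lambda(dt)\Big)a+\iint tx\,[1_B(tx)-1_B(x)]\,M(dx)\,\lambda(dt). \tag{2}$$

The necessity of (J1) and (J3) is false, because terms in the drift can cancel. The exact statement is as follows.

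**Theorem 1.** *The following are equivalent.*

*(i) $I_J$ converges in distribution.*

*(ii) $I_J$ converges in probability.*

*(iii) (J2) and (J4) hold, and $a_J:=\int_J b\,d\lambda$ converges in $H$.*

*In that case the limit has triplet $[\lim a_J,\,R^{(\lambda)},\,M^{(\lambda)}]$.*

The next result settles each assertion of the printed theorem. Say that $[a',R',M']$ has the *same size* as $[a,R,M]$ if $\|a'\|=\|a\|$, $\operatorname{tr}R'=\operatorname{tr}R$, and $M'$ and $M$ have the same image under $x\mapsto\|x\|$.

**Theorem 2.**

*(a) Conditions (J1)–(J4) imply convergence, and the limit has triplet $[a^{(\lambda)},R^{(\lambda)},M^{(\lambda)}]$.*

*(b) Convergence implies (J2) and (J4). If (J3) holds, it also implies (J1).*

*(c) In general, convergence implies neither (J1) nor (J3), even for $H=\mathbb R$.*

*(d) Conditions (J1)–(J4) hold if and only if the integral converges for every Lévy process whose triplet has the same size as $[a,R,M]$.*

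## 2. Earlier proofs and what is new

Jurek [3] computes the triplet of $I_J$ and then invokes the general convergence theorem for infinitely divisible laws on $H$ [6, Theorem VI.5.5]. That theorem involves convergence of the shifts, of the Lévy measures away from zero and of the truncated covariances, together with compactness of a family of trace-class operators. It carries the analytic work of the proof. No separate argument for necessity is given in [3].

For $H=\mathbb R^d$, the criterion (ii)⇔(iii) and the limit triplet are due to Sato, for general deterministic integrands; see [9] and [10, Theorems 3.5 and 3.10]. His work builds on Urbanik–Woyczyński [11] and Rajput–Rosiński [7]. He also distinguishes convergent from absolutely convergent integrals, which is the distinction behind Theorem 2(c).

In Hilbert space, criteria of this kind for semigroup integrands go back to Chojnowska-Michalik [2]. Recent treatments of deterministic integrands, which cover more general integrators, still use the general convergence theorem. Bodó and Riedle [1] deduce from it that the shift and $V$ depend continuously on the law. In the real case, Riedle [8] bounds the integral from above by splitting it into small independent summands, and cites the convergence theorem for the converse.

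**The main contribution here is the proof.** The general convergence theorem is replaced by the explicit, dimension-free inequality (3), proved from scratch below. Both sides of (3) come from the same estimate. There is no symmetrization, no decomposition of the process and no operator compactness argument.

Beyond elementary probability and integration, we use only Prokhorov's theorem: a family of laws on a complete separable metric space is tight if and only if it is relatively weakly compact. It is needed only for (i)⇒(ii).

The ingredients are classical. Averaging a characteristic function against a Gaussian is the device used to prove the Minlos–Sazonov theorem (see [6, Chapter VI]). The Cauchy–Schwarz step is the Paley–Zygmund second moment method. Step 3 below is the standard argument for Lévy's equivalence theorem (cf. [4]). Marcus and Rosiński [5] have related two-sided bounds for $\mathbb E\|X\|$, for centred integrable $X$. I have not found (3) or Theorem 2(d) in the literature. The qualitative consequence (6) is known.

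## 3. The inequality

Put $D(X)=\mathbb E\big(1-e^{-\|X\|^2/2}\big)$. Then $X_n\to0$ in probability if and only if $D(X_n)\to0$.

**Lemma.** *If $X\sim[a,R,M]$ and $V=V(R,M)$, then*

$$\frac{V}{18(1+2V)}\;\le\;D(X)\;\le\;\|a\|+2V. \tag{3}$$

*Proof.* Let $P_n$ be finite-rank orthogonal projections increasing to the identity. Let $g$ be a standard Gaussian vector in $P_nH$, so that $\langle g,x\rangle$ has law $N(0,\|P_nx\|^2)$. By Fubini's theorem and bounded convergence,

$$D_n:=\mathbb E[1-\varphi_X(g)]=D(P_nX)\longrightarrow D(X). \tag{4}$$

We have $|h(y,x)|\le\frac12\langle y,x\rangle^2$ for $x\in B$, and $|h(y,x)|\le2$ otherwise. Since $\|\langle g,x\rangle^2\|_{L^2}\le\sqrt3\,\|x\|^2$, it follows that

$$\|h(g,x)\|_{L^2}\le2(1\wedge\|x\|^2).$$

Diagonalizing $R$, write $\langle Ry,y\rangle=\sum_j\langle y,x_j\rangle^2$ with $\sum_j\|x_j\|^2=\operatorname{tr}R$. Minkowski's integral inequality now gives the basic estimate

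$$\|q(g)\|_{L^2}\le 2V. \tag{5}$$

Set

$$U=\operatorname{Re}q(g)=\tfrac12\sum_j\langle g,x_j\rangle^2+\int(1-\cos\langle g,x\rangle)\,M(dx)\;\ge\;0.$$

*Upper bound.* Since $|1-e^{-z}|\le|z|$ for $\operatorname{Re}z\ge0$,

$$D_n\le\mathbb E|\langle g,a\rangle|+\mathbb E|q(g)|\le\|a\|+2V.$$

Now apply (4).

*Lower bound.* Since $|\varphi_X(g)|=e^{-U}\le1/(1+U)$, we have $D_n\ge\mathbb E[U/(1+U)]$. By Cauchy–Schwarz and (5),

$$(\mathbb EU)^2\le\mathbb E\frac{U}{1+U}\cdot\mathbb E(U+U^2)\le D_n\,(2V+4V^2).$$

On the other hand,

$$\mathbb EU=\tfrac12\sum_j\|P_nx_j\|^2+\int\big(1-e^{-\|P_nx\|^2/2}\big)\,M(dx).$$

As $n\to\infty$, this increases to a limit of at least $V/3$, because $1-e^{-s/2}\ge s/(2+s)\ge(1\wedge s)/3$ for $s\ge0$. Hence $V^2/9\le D(X)(2V+4V^2)$, which gives the lower bound. ∎

Consequently, for any sequence $X_n\sim[a_n,R_n,M_n]$,

$$X_n\to0\text{ in probability}\quad\Longleftrightarrow\quad\|a_n\|+V(R_n,M_n)\to0. \tag{6}$$

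The upper bound gives "⇐". Conversely, if $X_n\to0$, the lower bound gives $V(R_n,M_n)\to0$. The upper bound, applied to $X_n-a_n\sim[0,R_n,M_n]$, then gives $X_n-a_n\to0$ in probability. Hence $a_n\to0$.

## 4. Proof of Theorem 1

**Step 1. The integrals over bounded sets.** Put $Z(t)=Y(\Lambda(t))$. Since $Y$ is càdlàg and $\Lambda$ is monotone, the paths of $Z$ have one-sided limits, so they are Riemann integrable on $[\alpha,\beta]$. Summation by parts shows that the sums (1) converge to

$$I_J=\alpha Z(\alpha)-\beta Z(\beta)+\int_\alpha^\beta Z(t)\,dt.$$

This is the usual definition by integration by parts. It is additive in $J$, so it defines $I_A$ for every finite union $A$ of intervals. The increments in (1) are independent, and are taken over time spans of length $\lambda((t_{j-1},t_j])$. Since $t\mapsto\psi(ty)$ is continuous, passing to the limit gives

$$\varphi_{I_A}(y)=\exp\int_A\psi(ty)\,\lambda(dt).$$

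Directly from the definitions,

$$\psi(ty)=i\langle y,b(t)\rangle-\tfrac12t^2\langle Ry,y\rangle-\int h(y,tx)\,M(dx).$$

Both $t\|x\|\,|1_B(tx)-1_B(x)|$ and $1\wedge\|tx\|^2$ are at most $(1\vee t^2)(1\wedge\|x\|^2)$. Also,

$$|h(y,x)|\le(2+\|y\|^2)(1\wedge\|x\|^2). \tag{7}$$

Thus $b$ is well defined and bounded on $A$, and Fubini's theorem gives $I_A\sim[a_A,R_A,M_A]$, where

$$a_A=\int_Ab\,d\lambda,\qquad R_A=\Big(\int_At^2\,\lambda(dt)\Big)R,\qquad M_A(F)=\int_A\!\int1_F(tx)\,M(dx)\,\lambda(dt).$$

The quantity $V_A=V(R_A,M_A)$ is finite, nonnegative and additive in $A$. By monotone convergence, $V_J$ has a finite limit exactly when (J2) and (J4) hold. So (iii) says that $(a_J,V_J)$ converges in $H\times\mathbb R$.

**Step 2. (ii)⇔(iii).** Let $J_n=(1/n,n]$ for $n\ge2$. By the Cauchy criterion, a family $(z_J)$ in a complete metric space converges if and only if $\operatorname{dist}(z_{K_n},z_{J_n})\to0$ for every sequence of intervals $K_n\supset J_n$.

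For such a sequence put $W_n=I_{K_n}-I_{J_n}=I_{K_n\setminus J_n}$. By (6) and additivity,

$$W_n\to0\text{ in probability}\quad\Longleftrightarrow\quad\|a_{K_n}-a_{J_n}\|+|V_{K_n}-V_{J_n}|\to0.$$

Thus $I_J$ is Cauchy in probability if and only if $(a_J,V_J)$ is Cauchy. Completeness gives (ii)⇔(iii).

**Step 3. (i)⇔(ii).** Only (i)⇒(ii) needs proof. Let $\varphi$ be the characteristic function of the limit law, and take $K_n$ and $W_n$ as in Step 2. Both $I_{J_n}$ and $I_{K_n}$ converge to that law. Hence both sequences are tight, and so is their difference $W_n$.

By independence, $\varphi_{I_{K_n}}=\varphi_{I_{J_n}}\varphi_{W_n}$. Therefore every subsequential limit in law $W$ of $(W_n)$ satisfies $\varphi=\varphi\,\varphi_W$. Since $\varphi\neq0$ near the origin, $\varphi_W=1$ there. Each coordinate of $W$ in an orthonormal basis then vanishes almost surely, so $W=0$. Hence $W_n\to0$ in law, and thus in probability. The Cauchy criterion gives (ii).

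**Step 4. The limit law.** Assume (iii). By (7) and (J4), dominated convergence gives

$$\int h(y,x)\,M_J(dx)\longrightarrow\int h(y,x)\,M^{(\lambda)}(dx).$$

Moreover, $\langle R_Jy,y\rangle\to\langle R^{(\lambda)}y,y\rangle$ and $a_J$ converges. So the limit in (ii) has the characteristic function of the triplet $[\lim a_J,R^{(\lambda)},M^{(\lambda)}]$. ∎

## 5. Proof of Theorem 2

Put

$$d(t)=\int t\|x\|\,[1_B(tx)-1_B(x)]\,M(dx).$$

The integrand is nonnegative for $t\le1$ and nonpositive for $t>1$. Hence $\|b(t)-ta\|\le|d(t)|$, and (J3) says that $\int|d(t)|\,\lambda(dt)<\infty$.

**(a) and (b).** Under (J3), the function $b(t)-ta$ is Bochner integrable with respect to $\lambda$. So $a_J$ converges if and only if $a\int_Jt\,\lambda(dt)$ does, that is, if and only if (J1) holds. The limit is then (2). Both parts now follow from Theorem 1.

**(c).** Take $H=\mathbb R$ and

$$\lambda(dt)=t^{-2}1_{(0,1/2]}(t)\,dt,\qquad Y(s)=2(N(s)-s),$$

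where $N$ is a Poisson process of rate one. The triplet of $Y(1)$ is $[-2,0,\delta_2]$, and $d(t)=2t$ on $(0,1/2]$. Since $\int t\,\lambda(dt)=\infty$, both (J1) and (J3) fail.

However, $b(t)=-2t+2t=0$ on $(0,1/2]$, and $V_J\le\int4t^2\,\lambda(dt)=2$. So $I_J$ converges by Theorem 1. One can also check this directly: $I_A$ has mean zero and variance

$$4\int_At^2\,\lambda(dt)=4\,\operatorname{Leb}\big(A\cap(0,1/2]\big),$$

so $I_J$ is Cauchy in $L^2$.

**(d).** Conditions (J1)–(J4) are unchanged when the triplet is replaced by one of the same size. So (a) gives one direction.

Conversely, suppose the integral converges for all triplets of the same size as $[a,R,M]$. Then (J2) and (J4) hold by (b). Fix a unit vector $e$. Let $M'$ be the image of $M$ under $x\mapsto\|x\|e$, and let $R'y=(\operatorname{tr}R)\langle y,e\rangle e$. The two triplets $[\pm\|a\|e,R',M']$ belong to Lévy processes on the line $\mathbb Re$ and have the same size as $[a,R,M]$. Their drift functions are

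$$b_\pm(t)=\big(\pm t\|a\|+d(t)\big)e.$$

By Theorem 1, $\int_{(\alpha,\beta]}b_\pm\,d\lambda$ converges. Since $\alpha$ and $\beta$ vary independently, the integrals $\int_{(\alpha,1]}b_+\,d\lambda$ and $\int_{(1,\beta]}b_-\,d\lambda$ converge separately. By the sign of $d$,

$$b_+(t)=\big(t\|a\|+|d(t)|\big)e\quad(t\le1),\qquad b_-(t)=-\big(t\|a\|+|d(t)|\big)e\quad(t>1).$$

Hence $\int\big(t\|a\|+|d(t)|\big)\,\lambda(dt)<\infty$, which is (J1) together with (J3). ∎

**Remark.** The correction does not affect the application to free probability in [3]. For $\lambda(dt)=e^{-t}dt$, the bounds in Step 1 give (J1)–(J4) for every $Y$. By (7) and Fubini's theorem, the limit has exponent

$$\int_0^\infty\psi(ty)e^{-t}\,dt=i\langle y,a\rangle-\langle Ry,y\rangle+\int\Big(\frac1{1-i\langle y,x\rangle}-1-i\langle y,x\rangle1_B(x)\Big)M(dx).$$

This is the exponent in formula (24) of [3], which links the classical and free Lévy–Khintchine formulae.
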